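\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Phir}{\Phi_{\mathrm r}}
\newcommand{\Phid}{\Phi_{\mathrm d}}
\newcommand{\Omr}{\Omega_{\mathrm r}}
\newcommand{\Omd}{\Omega_{\mathrm d}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{The Sharp Threshold for Low-rank Matrix Recovery from Errors and Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a $\mu$-incoherent $n\times n$ matrix of rank $r$ whose entries suffer \emph{(a) erasures} and \emph{(b) errors}, each with a random and a deterministic component. Chen, Jalali, Sanghavi and Caramanis gave a sufficient condition for this model. We determine its exact threshold, jointly in the sampling rate $p$, the random error rate $\tau$, and the numbers $\beta n/(\mu r)$ and $\sigma n/(\mu r)$ of deterministic errors and erasures per row and column. For $\mu r=n^{o(1)}$, a semidefinite program of polynomial size recovers the matrix when $\sigma+\frac{2(1-\tau)}{1-2\tau}\beta<\frac12$ and $p$ exceeds an explicit multiple of $\mu r\log n/n$. No method can improve either constant. Once $\mu r$ exceeds a constant, the usual nuclear norm plus $\ell_1$ program is enough. At all larger ranks, that program still reaches the constant $\frac12$, from $O(\mu rn\log n)$ entries.
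\end{abstract}

\section{Introduction}

Data matrices that are modelled as low-rank are often both incomplete and corrupted. Some of the damage looks random, and some follows a pattern about which little can be assumed. Chen, Jalali, Sanghavi and Caramanis \cite{CJSC} introduced a model that contains all of these effects. Entries are sampled with probability $p$ and corrupted with probability $\tau$, and a further $d$ entries in each row and column are erased or corrupted deterministically. Their main theorem states that minimizing the nuclear norm plus the $\ell_1$ norm recovers a $\mu$-incoherent matrix of rank $r$ if
\begin{equation}\label{eq:old}
p\ge C\,\frac{\mu r\log^6n}{n},\qquad \tau\le c,\qquad d\le c\,\frac{n}{\mu r}\cdot\frac{p^2}{\log^4n}.
\end{equation}
Near the smallest permitted sampling rate, and for small rank, this allows no deterministic damage at all. Later work has improved the orders of magnitude in several special cases, which we review in Section~\ref{sec:main}. Here we ask for the exact boundary of the recoverable region when all four kinds of damage are present.

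Our main result, Theorem~\ref{thm:sharp}, gives this boundary for $\mu r=n^{o(1)}$. There are two obstructions. One is \emph{global}: two incoherent matrices can differ in only about $n/(2\mu r)$ entries of each row and column. The other is \emph{local}: a single row can receive too few clean samples. We compute where each obstruction sets in, and prove that a convex program succeeds when both are absent.

Theorem~\ref{thm:all} is non-asymptotic and has no upper limit of the form $n^{o(1)}$ on the rank. It replaces $\log^6 n$ in \eqref{eq:old} by a single logarithm, allows every $\tau<1/2$, and removes the factor $p^2/\log^4n$. Its bound on the deterministic damage is optimal, including the constant, as $\mu r\to\infty$.

Theorem~\ref{thm:fail} shows that the standard program falls short of the optimal constant at $\mu=r=1$. For bounded $\mu r$ we therefore use a different semidefinite program.

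\section{Main Contributions}\label{sec:main}

\subsection{Setup}

\noindent{\bf The problem:} Let $D=A^*+B^*\in\R^{n_1\times n_2}$, where $B^*$ is a fixed matrix of rank $r$. We are given a set $\Phi$ of positions and the matrix $\PP_\Phi(D)$, which agrees with $D$ on $\Phi$ and vanishes elsewhere. The goal is to find $B^*$ exactly. As in \cite{CJSC},
\[
\Phi=\Phir\cap\Phid,\qquad \operatorname{supp}(A^*)\subseteq\Omega=\Omr\cup\Omd .
\]
The sets $\Phid$ and $\Omd$ are fixed and unknown. The sets $\Phir$ and $\Omr$ contain each position with probabilities $p$ and $\tau<1/2$ respectively, all independently. This is the sampling model used in the proofs of \cite{CJSC}. The values of $A^*$ on $\Omega$ are arbitrary. They may depend on the random sets, and they may be zero.

\smallskip
\noindent{\bf The Algorithm:} Our principal algorithm is the program of \cite{CSPW,CLMW,CJSC},
\begin{equation}\label{eq:pcp}
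\min_{A,B}\ \gamma\|A\|_1+\|B\|_*\qquad\text{subject to}\qquad \PP_\Phi(A+B)=\PP_\Phi(D).
\end{equation}
Here $\|\cdot\|_*$ is the nuclear norm, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms. We write $\|\cdot\|$ for the operator norm of a matrix and the Euclidean norm of a vector. The program \emph{succeeds} if $(\PP_\Phi(A^*),B^*)$ is its only solution.

\smallskip
\noindent{\bf Incoherence:} We keep the definition of \cite{CJSC}. If $U\Sigma V^\top$ is the compact singular value decomposition of $B^*$, then $B^*$ is \emph{$\mu$-incoherent} when
\[
\max_i\|U^\top e_i\|^2\le\frac{\mu r}{n_1},\qquad
\max_j\|V^\top e_j\|^2\le\frac{\mu r}{n_2},\qquad
\|UV^\top\|_\infty\le\kappa:=\sqrt{\frac{\mu r}{n_1n_2}} .
\]
Put $n=\min\{n_1,n_2\}$, $\bar n=n_1+n_2$ and $m=n/(\mu r)$. A \emph{line} is a row or a column. We assume that every line contains at most $\beta m$ positions of $\Omd$ and at most $\sigma m$ positions of $\Phid^c$. An \emph{instance} consists of a $\mu$-incoherent $B^*$ of rank $r$, two such sets, and a rule for the error values.

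The positive results below apply to every pair $(\mu,r)$ in the stated ranges. For the converses we call $(\mu,r)$ \emph{$\epsilon$-admissible}, where $0<\epsilon\le1$, in each of three cases:
\begin{itemize}
\item $r\ge2$ and $\mu\ge2+\epsilon$;
\item $r\ge2$ is a power of two and $\mu\ge1+\epsilon$;
\item $\mu=r=1$.
\end{itemize}
Our bounds depend only on the product $\mu r$, and $r=2$ already covers every value $\mu r>2$.

\subsection{Sharp Unified Guarantee}

Two quantities govern the problem. With $\theta=1-2\tau$, the first is
\[
\Delta=\sigma+\Bigl(1+\frac1\theta\Bigr)\beta=\sigma+\frac{2(1-\tau)}{1-2\tau}\,\beta .
\]
The second, needed only when $\Delta\le1/2$, is
\[
\rho=\bigl(\sqrt a-\sqrt b\bigr)^2,\qquad a=(1-\tau)(1-\beta-\sigma),\qquad b=\beta+\tau(1-\beta-\sigma).
\]
If the whole deterministic budget of a row is spent on $m$ of its entries, then $pa$ and $pb$ are the rates at which those entries are seen clean and seen corrupted. Note that $a-b=\theta(1-\Delta)$.

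\begin{theorem}[Sharp Unified Guarantee]\label{thm:sharp}
Fix $\lambda>0$, $\tau\in[0,1/2)$ and $\beta,\sigma\ge0$. Let $n_1=n_2=n\to\infty$, with $\mu r=n^{o(1)}$ and $p=\lambda\,\mu r\log n/n$.
\begin{enumerate}
\item[(a)] Suppose that
\[
\Delta<\tfrac12\qquad\text{and}\qquad\lambda\rho>1 .
\]
Then a semidefinite program of size polynomial in $n$ recovers $B^*$ with probability $1-o(1)$, uniformly over instances. More precisely, there is $\delta=\delta(\lambda,\tau,\beta,\sigma)>0$ with the following property. For $\mu r\ge16/\delta^2$ one can use \eqref{eq:pcp} with $\gamma=3\kappa/(\delta p)$, and for smaller $\mu r$ one can use the program of Section~\ref{sec:sdp}.
\item[(b)] Suppose that $\Delta>\frac12$, or that $\Delta\le\frac12$ and $\lambda\rho<1$. If $(\mu,r)$ is $\epsilon$-admissible for some fixed $\epsilon$, then every estimator fails on some instance with probability at least $\frac12-o(1)$.
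\end{enumerate}
\end{theorem}

\begin{remark*}
(a) For $\tau=0$ the first condition has the familiar form from coding theory: twice the number of errors per line, plus the number of erasures per line, is less than $n/(2\mu r)$. (b) Whenever $\Delta<1/2$ we have $\rho\ge(a-b)^2/2\ge\theta^2/8$. The critical value of $\lambda$ therefore stays bounded as $\Delta$ approaches $1/2$. Beyond $1/2$, even $p=1$ does not help. (c) Part (a) also gives recovery for any larger $p$, since samples can be discarded at random.
\end{remark*}

\textbf{Comparison with previous work.} Without errors or deterministic erasures, Cand\`es and Tao \cite{CT} showed that order $\mu rn\log n$ samples are necessary. Ding and Chen \cite{DC} came within a factor $\log(\mu r)$ of this. Hariri \cite{Har} and Yan et al.\ \cite{Yan} have recently matched it up to a constant. These three papers do not need the bound on $\|UV^\top\|_\infty$. With a constant rate of errors, Chen \cite{Chen} gave evidence from the planted clique problem that efficient methods do need such a bound. For random errors alone, Li \cite{Li} reduced the sampling rate in \eqref{eq:old} to order $\mu r\log^2n/n$.

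Sharp constants of the two kinds in Theorem~\ref{thm:sharp} have appeared in related special models. The exponent $(\sqrt{1-\tau}-\sqrt\tau)^2$ governs the recovery of a symmetric rank-one sign matrix from randomly flipped samples \cite{HWX}. A sharp coherence threshold of $1/2$ governs the separation of a diagonal matrix from a positive semidefinite one \cite{SCPW}. Theorem~\ref{thm:sharp} treats real matrices of growing rank and arbitrary condition number, and gives the exact interaction of the four parameters.

\subsection{Guarantee for Every Rank}

\begin{theorem}[Guarantee for Every Rank]\label{thm:all}
There is an absolute constant $C_0$ for which the following holds. Let $0<\epsilon<1$ and
\begin{equation}\label{eq:rate}
p\ge\frac{C_0}{\epsilon^2\theta^2}\cdot\frac{\mu r\log\bar n}{n}.
\end{equation}
\begin{enumerate}
\item[(a)] If $\Delta\le(1-\epsilon)/\bigl(2+(\mu r)^{-1/2}\bigr)$, then \eqref{eq:pcp} with $\gamma=\bigl[p\theta\bigl(\Delta m+\frac{\epsilon}{2\kappa}\bigr)\bigr]^{-1}$ succeeds with probability at least $1-\bar n^{-10}$.
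\item[(b)] If $\Delta\ge(1+\epsilon)/2$, $n_1=n_2$, and $(\mu,r)$ is $\epsilon$-admissible, then every estimator fails on some instance with probability at least $\frac12-\bar n^{-10}$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Part (a) tolerates an adaptive adversary as well. After seeing all the data, the adversary may overwrite $p\beta'm$ and delete $p\sigma'm$ further observed entries in each line. The statement then holds with $\Delta+(2\beta'+\sigma')/\theta$ in place of $\Delta$.
\end{remark*}

\textbf{Comparison with previous work.} Take $\tau\le1/4$ and $\epsilon=1/2$. Part (a) then allows $d\le n/(24\mu r)$ as soon as $p\ge C\mu r\log\bar n/n$, which should be compared with \eqref{eq:old}. Cherapanamjeri, Gupta and Jain \cite{CGJ} allow order $n/(\mu r)$ deterministic errors per line, using only the first two incoherence conditions. They need order $(\mu r)^2n\log^2n$ samples, times a factor that depends on the accuracy. For fully observed matrices, the conditions of Hsu, Kakade and Zhang \cite{HKZ}, evaluated with the incoherence bounds, allow at most $n/(6\mu r)$ errors per line. For $\tau=\sigma=0$, part (a) allows $(1-\epsilon)n/(4\mu r+2\sqrt{\mu r})$, already at the sampling rate \eqref{eq:rate}.

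\subsection{Limit of the Standard Program}

The loss at small $\mu r$ in Theorem~\ref{thm:all}(a) cannot be removed entirely.

\begin{theorem}[Limit of the Standard Program]\label{thm:fail}
Let $n_1=n_2$ be divisible by $9$, and let $\mu=r=p=1$, $\tau=\sigma=0$ and $\beta=2/9$, so that $\Delta=4/9$. There is an instance on which \eqref{eq:pcp} fails for every $\gamma>0$.
\end{theorem}

\begin{remark*}
Three questions are not settled here. We do not find the exact threshold of \eqref{eq:pcp} for bounded $\mu r$. When $\mu r$ is a power of $n$, we find the exact threshold in $\Delta$, but the sampling rate only up to a constant. Finally, we prove no converse for pairs $(\mu,r)$ that are not admissible.
\end{remark*}

\section{Proof of the Guarantees for the Standard Program}\label{sec:pcp}

This section proves Theorem~\ref{thm:all}(a), and Theorem~\ref{thm:sharp}(a) for $\mu r\ge16/\delta^2$. In contrast with \cite{CJSC}, we do not build a dual certificate from the samples. We bound the change in the objective directly. There are five steps, of which the first three suffice for Theorem~\ref{thm:all}(a). The probabilistic tools that we quote are stated in Lemma~\ref{lem:tools} in the Appendix.

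Let $P=UU^\top$ and $Q=VV^\top$. All entries of these matrices are at most $1/m$ in absolute value. Write $H^\perp=(I-P)H(I-Q)$ and $\PP_\T H=H-H^\perp$. The all-ones matrix is $J$, the entrywise product is $\circ$, and $|H|$ is the entrywise absolute value. We use the norm
\[
\|H\|_\diamond=\|H\|_1+\kappa^{-1}\|H^\perp\|_* .
\]
The letters $C$ and $c$ denote positive constants whose values may change.

Define the \emph{score matrix} $S$ to be $1$ on $\Phi\setminus\Omega$, $-1$ on $\Phi\cap\Omega$, and $0$ off $\Phi$. Then
\begin{equation}\label{eq:split}
S=p\theta\,(J-W^0)+Y,\qquad Y=S-\E S,
\end{equation}
where $W^0$ equals $1$ on $\Phid^c$, $1+1/\theta$ on $\Phid\cap\Omd$, and $0$ elsewhere. Every line of $W^0$ has sum at most $\Delta m$. The entries of $Y$ are independent and centered, are bounded by $2$, and have variance at most $p$.

\subsection{Step 1: A Sufficient Condition for Optimality}

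\begin{lemma}\label{lem:opt}
Suppose $c_1,c_2>0$ and $\ip{S}{|H|}\ge c_1\|H\|_1-c_2\|H^\perp\|_*$ for all $H$. Then \eqref{eq:pcp} succeeds whenever $\kappa/c_1<\gamma\le1/c_2$.
\end{lemma}
\begin{proof}
Given $B=B^*+H$, the unique best choice of $A$ is $\PP_\Phi(A^*-H)$. The triangle inequality, applied entry by entry, gives
\[
\|\PP_\Phi(A^*-H)\|_1-\|\PP_\Phi(A^*)\|_1\ge\ip{S}{|H|}.
\]
The subgradient inequality for the nuclear norm gives
\[
\|B^*+H\|_*-\|B^*\|_*\ge\ip{UV^\top}{H}+\|H^\perp\|_*\ge-\kappa\|H\|_1+\|H^\perp\|_* .
\]
So the objective increases by at least $(\gamma c_1-\kappa)\|H\|_1$, which is positive for $H\ne0$.
\end{proof}

\subsection{Step 2: The Deterministic Patterns}

The next lemma is the source of the constant $1/2$. Bounding the three terms of $\PP_\T$ separately, as in \cite{HKZ,CJSC}, would give $3/m$ in place of $2/m$.

\begin{lemma}\label{lem:det}
If $W$ is entrywise nonnegative and its line sums are at most $w$, then for all $H$,
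\[
\ip{W}{|H|}\le w\Bigl(\frac2m\|H\|_1+\|H^\perp\|_*\Bigr).
\]
\end{lemma}
\begin{proof}
We may assume $w=1$. Put $Z=W\circ\sgn(H)$. Its lines have $\ell_1$ norm at most $1$, so $\|Z\|\le1$. Define
\[
X=U^\top ZV,\qquad M=X^\top(I+XX^\top)^{-1},\qquad Z'=(I-P)\bigl(Z-ZVMU^\top Z\bigr)(I-Q).
\]
We have $\ip{W}{|H|}=\ip{Z-Z'}{H}+\ip{Z'}{H^\perp}$. It is therefore enough to show that $\|Z-Z'\|_\infty\le2/m$ and $\|Z'\|\le1$.

Expanding $Z-Z'=PZ+ZQ-UXV^\top+(ZV-UX)M(U^\top Z-XV^\top)$ gives
\[
Z-Z'=\begin{bmatrix}U&ZV\end{bmatrix}\Pi\begin{bmatrix}U^\top Z\\V^\top\end{bmatrix},\qquad
\Pi=\begin{bmatrix}I-XM&XMX-X\\M&I-MX\end{bmatrix}=\begin{bmatrix}I&X\\-X^\top&I\end{bmatrix}^{-1}.
\]
Since $\Pi^{-1}$ is the identity plus a skew-symmetric matrix, $\|\Pi\|\le1$. The rows of $U$ and $V$ have norm at most $m^{-1/2}$, and hence so do the rows of $ZV$ and $Z^\top U$. Thus each entry of $Z-Z'$ is at most $\sqrt{2/m}\cdot\sqrt{2/m}$ in absolute value.

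Now let $y$ satisfy $Qy=0$, and put $v=U^\top Zy$ and $y'=y-VMv$. Then $(I-P)Zy'=Z'y$ and $U^\top Zy'=(I-XM)v$, so
\[
\|Z'y\|^2+\|(I-XM)v\|^2=\|Zy'\|^2\le\|y\|^2+\|Mv\|^2 .
\]
Because $M=X^\top(I-XM)$ and $\|X\|\le1$, we have $\|Mv\|\le\|(I-XM)v\|$. Hence $\|Z'y\|\le\|y\|$.
\end{proof}

Taking $W=W^0$ in the lemma, we obtain
\begin{equation}\label{eq:mean}
\ip{\E S}{|H|}\ge p\theta\bigl[(1-2\Delta)\|H\|_1-\Delta m\|H^\perp\|_*\bigr]\qquad\text{for all }H.
\end{equation}

\subsection{Step 3: The Random Patterns}

We remove the absolute value in $\ip{Y}{|H|}$ by the contraction principle. This use of contraction is borrowed from the sampling of subspaces of $\ell_1$ \cite{Tal,CP}. Let $N$ be obtained from $Y$ by multiplying its entries by independent random signs. By Lemma~\ref{lem:tools}(i), for every bounded set $\mathcal H$ of matrices and every $q\ge1$,
\begin{equation}\label{eq:contr}
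\Bigl\|\sup_{H\in\mathcal H}\bigl|\ip{Y}{|H|}\bigr|\Bigr\|_{L^q}\le4\,\Bigl\|\sup_{H\in\mathcal H}\bigl|\ip{\PP_\T N}{H}+\ip{N}{H^\perp}\bigr|\Bigr\|_{L^q}.
\end{equation}
Incoherence gives $\|\PP_\T(e_ie_j^\top)\|_F^2\le2/m$. By Cauchy--Schwarz, $\|\PP_\T(e_ie_j^\top)\|_\infty\le2/m$ as well. Bernstein's inequality then shows that every entry $\zeta$ of $\PP_\T N$ satisfies
\begin{equation}\label{eq:bern}
\Prob(|\zeta|>u)\le2\exp\Bigl(-\frac{c\,mu^2}{p+u}\Bigr),\qquad u>0.
\end{equation}
The same holds for the entries of $PN$ and $NQ$.

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
Take $q=10\log\bar n$, and note that $p\bar n\ge pm\ge\log\bar n$. By \eqref{eq:bern}, the $L^q$ norm of $\|\PP_\T N\|_\infty$ is at most
\[
(n_1n_2)^{1/q}\,C\bigl(\sqrt{pq/m}+q/m\bigr)\le C\sqrt{p\log\bar n/m}.
\]
By Lemma~\ref{lem:tools}(ii), the $L^q$ norm of $\kappa\|N\|$ is at most $C\kappa\sqrt{p\bar n}\le C\sqrt{2p/m}$.

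Apply \eqref{eq:contr} to the unit ball of $\|\cdot\|_\diamond$, and then use Markov's inequality for the $q$th moment. If $C_0$ is large enough, then with probability at least $1-e^{-q}$,
\[
\bigl|\ip{Y}{|H|}\bigr|\le C\sqrt{p\log\bar n/m}\;\|H\|_\diamond\le\tfrac14\epsilon p\theta\|H\|_\diamond\qquad\text{for all }H.
\]
Together with \eqref{eq:mean}, this gives the hypothesis of Lemma~\ref{lem:opt} with
\[
c_1=p\theta\bigl(1-2\Delta-\tfrac\epsilon4\bigr),\qquad c_2=p\theta\bigl(\Delta m+\tfrac{\epsilon}{4\kappa}\bigr).
\]
Clearly $\gamma\le1/c_2$. Since $m\kappa\le(\mu r)^{-1/2}$, we also have
\[
\kappa/\gamma=p\theta(\Delta m\kappa+\epsilon/2)\le p\theta(1-2\Delta-\epsilon/2)<c_1 .
\]
This proves the claim.

An adaptive adversary lowers $S$ by at most a nonnegative matrix whose line sums are at most $p(2\beta'+\sigma')m$. Lemma~\ref{lem:det} holds for every such matrix, so the remark after the theorem follows too.
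\end{proof}

\subsection{Step 4: A Single Line}

From here to the end of Section~\ref{sec:sdp} we assume the hypotheses of Theorem~\ref{thm:sharp}(a). Constants may depend on $\lambda,\tau,\beta,\sigma$, and $n$ is large. Put
\[
\Lambda=pm=\lambda\log n,\qquad \ell=pn=\mu r\Lambda,\qquad \xi=(\log\ell/\Lambda)^{1/4}.
\]
Then $\ell\to\infty$, $2\mu r\le\ell$ and $\kappa\sqrt\ell=p/\sqrt\Lambda$. The assumption $\mu r=n^{o(1)}$ gives $\xi\to0$. Since $\xi^2\Lambda=\xi^{-2}\log\ell$, integrating \eqref{eq:bern} yields
\begin{equation}\label{eq:excess}
\E\,(|\zeta|-\xi p)_+^2\le C(m\xi)^{-2}e^{-c\xi^2\Lambda}\le p^2\ell^{-20}.
\end{equation}

We next fix $\delta$. Let $\psi(t)=a(1-e^{-t})+b(1-e^t)$. Since $a>b$, the supremum of $\psi$ over $t>0$ is $\rho$. It is attained at $e^{2t}=a/b$, or approached as $t\to\infty$ if $b=0$. We can therefore choose $t,\delta>0$ with
\begin{equation}\label{eq:delta}
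be^{2t}\le a,\qquad \lambda\bigl(\psi(t)-3t\delta\bigr)>1,\qquad \delta\le\theta(1-2\Delta).
\end{equation}
Let $s$ be any line of $S$, and put $\chi_i=\E(1-e^{-ts_i})$. We claim that for all $\omega\in[0,1]^n$ with $\sum_i\omega_i=m$,
\begin{equation}\label{eq:chern}
\sum_i\chi_i\omega_i\ge\Lambda\psi(t).
\end{equation}
Indeed, $\chi_i=0$ on $\Phid^c$, and $\chi_i=-p(e^t-1)$ on $\Phid\cap\Omd$. At all other positions $\chi_i=p\chi$, where $\chi=(1-e^{-t})(1-\tau-\tau e^t)$. We have $\chi\ge0$, because $e^{t}\le a/b\le(1-\tau)/\tau$ when $\tau>0$. The sum is thus at least $pm[(1-\beta-\sigma)\chi-\beta(e^t-1)]=\Lambda\psi(t)$, as claimed. We also note that, by convexity,
\begin{equation}\label{eq:mgf}
\E e^{-ts_i\omega}\le1-\chi_i\omega\le e^{-\chi_i\omega}\qquad\text{for }0\le\omega\le1 .
\end{equation}

\begin{lemma}\label{lem:line}
With probability $1-o(1)$, we have $\ip{S}{|F|}\ge\delta p\|F\|_1$ for every matrix $F$ such that $PF=F$ or $FQ=F$.
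\end{lemma}
\begin{proof}
Fix a column $s$ of $S$, and let $y=s-\E s$. Define $\mathcal K=\{h\in\R^n: Ph=h,\ \|h\|_1=m\}$. We show that $\inf_{h\in\mathcal K}\ip{s}{|h|}\ge\delta\Lambda$ except with probability $o(1/n)$. Rows are treated in the same way, and a union bound over lines then proves the lemma.

Every $h\in\mathcal K$ has $\|h\|_\infty\le1$. So \eqref{eq:delta}--\eqref{eq:mgf} give, for each fixed $h\in\mathcal K$,
\begin{equation}\label{eq:oneh}
\Prob\bigl(\ip{s}{|h|}\le3\delta\Lambda\bigr)\le e^{-\Lambda(\psi(t)-3t\delta)}\le n^{-1-c}.
\end{equation}
A net built by a volume argument would have size exponential in $r$, which is too large. We use instead the following bound, valid for every vector $g$ and every $u>0$:
\begin{equation}\label{eq:width}
\sup_{h\in\mathcal K}|\ip{g}{h}|\le mu+\sum_i\bigl(|(Pg)_i|-u\bigr)_+ .
\end{equation}
Take $g$ standard Gaussian and $u=\sqrt{2\log\ell/m}$. Each $(Pg)_i$ has variance at most $1/m$, so the right side has expectation at most $C\sqrt{m\log\ell}$. By Lemma~\ref{lem:tools}(iii), $\mathcal K$ contains a Euclidean $\xi\sqrt m$-net of size $\exp(C\xi^{-2}\log\ell)=\exp(C\xi^2\Lambda)=n^{o(1)}$. By \eqref{eq:oneh}, all points $h'$ of this net satisfy $\ip{s}{|h'|}>3\delta\Lambda$, except with probability $o(1/n)$.

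It remains to compare points $h,h'\in\mathcal K$ with $\|h-h'\|\le\xi\sqrt m$. Write $\E s=p\theta(\one-w)$, where $w$ is a column of $W^0$. The vector $\theta w$ has at most $m$ nonzero entries, each at most $2$. Since $\|h\|_1=\|h'\|_1$,
\[
\bigl|\ip{\E s}{|h'|-|h|}\bigr|\le p\,\|\theta w\|\,\xi\sqrt m\le2\xi\Lambda .
\]
Let $Z$ be the supremum of $\ip{y}{|h'|-|h|}$ over all such pairs. Apply \eqref{eq:width} to the corresponding column of $N$, with $u=\xi p$. By Lemma~\ref{lem:tools}(i) and \eqref{eq:excess},
\[
\E Z\le8\bigl(\xi\Lambda+np\,\ell^{-10}\bigr)=o(\Lambda).
\]
For each pair, the summands of $\ip{y}{|h'|-|h|}$ are bounded by $2$, and their total variance is at most $\xi^2\Lambda=o(\Lambda)$. Lemma~\ref{lem:tools}(iv), applied to $Z/2$, gives $\Prob(Z>\delta\Lambda)\le e^{-L_n\Lambda}$ with $L_n\to\infty$. This is $o(1/n)$.

Outside the two exceptional events, every $h\in\mathcal K$ satisfies $\ip{s}{|h|}\ge(3\delta-\delta-2\xi)\Lambda\ge\delta\Lambda$.
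\end{proof}

\subsection{Step 5: Combining the Local and Global Bounds}

At the critical sampling rate some lines deviate substantially from their means, so the uniform bound of Step 3 is no longer available. We split $H$ into a spread part and a part carried by a few lines. The spread part still concentrates, and Lemma~\ref{lem:line} handles the rest. The parts interact little, because small subgraphs of a sparse random graph have few edges.

View $\Phir$ as a bipartite graph whose vertices are the $2n$ lines, and let $E$ be its indicator matrix.

\begin{lemma}\label{lem:events}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(i)] Every line contains at most $\ell^2$ positions of $\Phir$, and $\|E-pJ\|\le C\sqrt\ell$.
\item[(ii)] Every set of $k\le n\ell^{-3}$ vertices spans at most $2k$ edges.
\item[(iii)] $\sup_{H\in\mathcal H}|\ip{Y}{|H|}|=o(p)$, where $\mathcal H=\{H:\|H\|_\diamond\le7,\ \|H\|_F\le2\ell^9/n\}$.
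\end{enumerate}
\end{lemma}
\begin{proof}
A degree exceeds $\ell^2$ with probability at most $(e/\ell)^{\ell^2}=o(1/n)$. The norm bound is Lemma~\ref{lem:tools}(ii), since $\ell\ge\lambda\log n$. This proves (i).

For a given $k$, statement (ii) fails with probability at most
\[
(2en/k)^k(ekp/8)^{2k}\le(nkp^2)^k\le\ell^{-k}.
\]
These bounds sum to $o(1)$.

For (iii), write $\PP_\T N=N_1+N_2$, where $N_1$ is obtained by clipping the entries to $[-\xi p,\xi p]$. By \eqref{eq:excess}, $\E\|N_2\|_F\le np\,\ell^{-10}$. So \eqref{eq:contr} with $q=1$ bounds the expected supremum by
\[
4\Bigl(7\xi p+\frac{2\ell^9}{n}\,\E\|N_2\|_F+7\kappa\,\E\|N\|\Bigr)\le Cp\bigl(\xi+\ell^{-1}+\Lambda^{-1/2}\bigr)=o(p).
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:combine}
On the events of Lemmas~\ref{lem:line} and~\ref{lem:events}, uniformly in $H$,
\[
\ip{S}{|H|}\ge\delta p\|H\|_1-pm\|H^\perp\|_*-o(p)\|H\|_\diamond .
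\]
\end{lemma}
\begin{proof}
Normalize so that $\|H\|_\diamond=1$. Write $H=F+G+R$, with $F=PH$, $G=(I-P)HQ$ and $R=H^\perp$. Thus $\|R\|_*\le\kappa$. The lines of $P$ and $Q$ have $\ell_1$ norm at most $\sqrt{\mu r}$, so $\|F\|_1,\|G\|_1\le2\mu r\le\ell$.

Give column $j$ the weight $f_j=\|Fe_j\|_1$, and row $i$ the weight $g_i=\|G^\top e_i\|_1$. Since $F=PF$ and $G=GQ$,
\[
|F_{ij}|\le f_j/m,\qquad |G_{ij}|\le g_i/m .
\]
Call a line \emph{large} if its weight exceeds $\ell^5/n$, and \emph{heavy} if its weight exceeds $\ell^8/n$. At most $n\ell^{-4}$ rows are large and at most $n\ell^{-7}$ are heavy. The same holds for columns.

\smallskip\noindent\textbf{The weight of the large lines.} Restricting $G=H-F-R$ to the large rows gives
\begin{equation}\label{eq:large}
\sum_{i\text{ large}}g_i\le\|H\|_1+\frac{n\ell^{-4}}{m}\|F\|_1+n\ell^{-2}\|R\|_F\le3 .
\end{equation}
In the same way, $\sum_{j\text{ large}}f_j\le3$.

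\smallskip\noindent\textbf{The splitting.} Let $F'$ be the restriction of $F$ to the heavy columns, and $G'$ the restriction of $G$ to the heavy rows. Put
\[
H'=H-F'-G',\qquad \Gamma=|H'|+|F'|+|G'|-|H| .
\]
The matrix $\Gamma$ is nonnegative. It vanishes outside the set $\mathcal L$ of positions that lie on a heavy line. On $\mathcal L$ we have
\begin{equation}\label{eq:defect}
\Gamma_{ij}\le\frac2m\min(f_j,g_i)+2|R_{ij}| .
\end{equation}
To see this, suppose first that only column $j$ is heavy. Then $\Gamma_{ij}\le2|H'_{ij}|=2|G_{ij}+R_{ij}|$, and $g_i\le f_j$. The case in which only row $i$ is heavy is symmetric. If both are heavy, then $H'_{ij}=R_{ij}$, and $\Gamma_{ij}\le2\min(|F_{ij}|,|G_{ij}|)+2|R_{ij}|$.

\smallskip\noindent\textbf{The interaction.} We sum \eqref{eq:defect} over $\mathcal L\cap\Phir$. By Lemma~\ref{lem:events}(i), this set has at most $2n\ell^{-5}$ positions. If the row or the column of a position is not large, then $\min(f_j,g_i)\le\ell^5/n$. Such positions contribute at most $2$ to the sum of the minima.

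For the remaining positions, let $k(u)$ be the number of large lines whose weight exceeds $u$. By Lemma~\ref{lem:events}(ii), these lines span at most $2k(u)$ edges. The remaining positions thus contribute at most $\int_0^\infty2k(u)\,du\le12$, by \eqref{eq:large}.

For the term in $R$, a singular value decomposition of $R$ shows that $\ip{E'}{|R|}\le\|E'\|\|R\|_*$ for every nonnegative matrix $E'$. The restriction of $E$ to the heavy columns, or to the heavy rows, has norm at most $C\sqrt\ell+pn\ell^{-7/2}\le C\sqrt\ell$. Altogether,
\[
|\ip{S}{\Gamma}|\le\frac{28}{m}+C\kappa\sqrt\ell=\frac{28p}{\Lambda}+\frac{Cp}{\sqrt\Lambda}=o(p).
\]

\smallskip\noindent\textbf{The three parts.} Since $PF'=F'$ and $G'Q=G'$, we have $(H')^\perp=R$. By \eqref{eq:large}, $\|H'\|_\diamond\le7$. The entries of $H'-R=(F-F')+(G-G')$ are at most $2\ell^8/(nm)\le\ell^9/n^2$ in absolute value. So $\|H'\|_F\le\ell^9/n+\kappa$, and $H'\in\mathcal H$. Now \eqref{eq:mean}, \eqref{eq:delta} and Lemma~\ref{lem:events}(iii) give
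\[
\ip{S}{|H'|}\ge\delta p\|H'\|_1-pm\|R\|_*-o(p).
\]
Lemma~\ref{lem:line} gives $\ip{S}{|F'|+|G'|}\ge\delta p(\|F'\|_1+\|G'\|_1)$. Add these two bounds, subtract $\ip{S}{\Gamma}$, and use $\|H'\|_1+\|F'\|_1+\|G'\|_1\ge\|H\|_1$.
\end{proof}

Since $m\kappa=(\mu r)^{-1/2}$, Lemma~\ref{lem:combine} gives the hypothesis of Lemma~\ref{lem:opt} with
\[
c_1=\frac{\delta p}{2},\qquad c_2=\frac p\kappa\bigl((\mu r)^{-1/2}+o(1)\bigr).
\]
If $\mu r\ge16/\delta^2$, then $\gamma=3\kappa/(\delta p)$ lies in $(\kappa/c_1,1/c_2]$ for large $n$. This proves Theorem~\ref{thm:sharp}(a) in that case.

\section{Proof of Theorem~\ref{thm:sharp}(a) for Bounded $\mu r$}\label{sec:sdp}

Now let $\mu r<16/\delta^2$. The proof has three parts. We \emph{(a)} write down a polynomial system, \emph{(b)} give a sum-of-squares proof that all its solutions share the same low-rank matrix, and \emph{(c)} show that it has a solution containing $B^*$. Turning such a proof into a semidefinite program is the moment method of Lasserre \cite{Las}, used in this manner for robust estimation in \cite{HL,KSS}. The resulting program has polynomial size, but it is not meant to be practical.

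\subsection{The Program}

Fix $\eta>0$ with $8\eta\le1-2\Delta$ and $7\eta\le3\delta$. In this subsection and the next, $B,P,Q,S,W$ are $n\times n$ matrices of indeterminates, with $P$ and $Q$ symmetric. Write $\Xi=S/(p\theta)-J+W$. The constraints are as follows.
\begin{enumerate}
\item[(C1)] $P^2=P$, $Q^2=Q$ and $PB=B=BQ$. Also $P_{ii}\le1/m$ and $Q_{jj}\le1/m$ for all $i,j$.
\item[(C2)] $S_{ij}=0$ off $\Phi$. On $\Phi$, $S_{ij}^2=1$ and $(1+S_{ij})(B_{ij}-D_{ij})=0$.
\item[(C3)] $W_{ij}\ge0$ for all $i,j$, and $\begin{bmatrix}\eta mI&\Xi\\\Xi^\top&\eta mI\end{bmatrix}\succeq0$.
\item[(C4)] For every column $j$ and every row $i$,
\begin{align*}
P\diag(\Xi e_j)P+\Bigl(1-7\eta-\frac2m\sum_kW_{kj}\Bigr)I&\succeq0,\\
Q\diag(\Xi^\top e_i)Q+\Bigl(1-7\eta-\frac2m\sum_kW_{ik}\Bigr)I&\succeq0 .
\end{align*}
\end{enumerate}
Replace each scalar or matrix inequality $M\succeq0$ by an equation $M=ZZ^\top$ in new indeterminates $Z$. This gives $O(n^3)$ polynomial equations of bounded degree in $O(n^3)$ indeterminates.

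The program of degree $k_0$ asks for a linear functional $\pE$ on the polynomials of degree at most $k_0$. The functional must satisfy $\pE1=1$, be nonnegative on squares, and vanish on multiples of the constraint polynomials. For constant $k_0$ this is a semidefinite feasibility problem of size $n^{O(1)}$. Its output is the matrix $\pE B$.

\subsection{Certification}

\begin{lemma}\label{lem:sos}
Take two copies of the system, unprimed and primed. Then $-\|B'-B\|_F^2$ is a sum of squares plus a sum of multiples of the constraint polynomials. All terms have degree at most an absolute constant $k_0$.
\end{lemma}
\begin{proof}
In this proof, equalities hold modulo the constraints, and $f\le g$ means that $g-f$ has a representation of the stated kind. Such inequalities can be added, and multiplied by squares. Cauchy--Schwarz is of this kind, by Lagrange's identity. So is the result of testing a semidefinite constraint against a vector of polynomials. Only boundedly many multiplications are nested below, so the degrees stay bounded.

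Put $H=B'-B$, $F=PH$, $G=(I-P)H$ and $K=H(I-Q)$. By (C1),
\[
G=GQ',\qquad K=P'K,\qquad \|F\|_F^2+\|G\|_F^2=\|H\|_F^2,\qquad \|K\|_F^2\le\|H\|_F^2 .
\]
Let $f_j$ be the $j$th column of $F$, and $g_i$ the $i$th row of $G$. Since $H_{ij}=\ip{Pe_i}{f_j}+\ip{Q'e_j}{g_i}$,
\begin{equation}\label{eq:sos1}
H_{ij}^2\le(P_{ii}+Q'_{jj})\bigl(\|f_j\|^2+\|g_i\|^2\bigr)\le\frac2m\bigl(\|f_j\|^2+\|g_i\|^2\bigr).
\end{equation}
Test the constraints (C4) against $f_j$ and $g_i$ respectively, and sum over all lines. Using \eqref{eq:sos1} and $W_{ij}\ge0$, we obtain
\begin{equation}\label{eq:sos2}
\ip{\Xi}{F\circ F+(GQ)\circ(GQ)}+\ip{J-W}{H\circ H}\ge7\eta\|H\|_F^2 .
\end{equation}

Next, $G-GQ=(I-P)K=(P'-P)K$. Therefore
\[
H\circ H-F\circ F-(GQ)\circ(GQ)=2(PH)\circ(GQ')+\bigl((P'-P)K\bigr)\circ\bigl(G(Q'+Q)\bigr).
\]
The right side is a sum of six terms $\pm(\bar PX)\circ(G\bar Q)$, with $\bar P\in\{P,P'\}$, $\bar Q\in\{Q,Q'\}$ and $X\in\{H,K\}$. We bound each one by the device used for entrywise products in \cite{BJ}. Define vectors $x_{kl}=(\bar P_{ik}G_{il})_i$ and $y_{kl}=(X_{kj}\bar Q_{lj})_j$. Then
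\[
\sum_{k,l}\|x_{kl}\|^2=\sum_i\bar P_{ii}\|g_i\|^2\le\frac{\|H\|_F^2}{m},\qquad
\sum_{k,l}\|y_{kl}\|^2=\sum_j\bar Q_{jj}\|Xe_j\|^2\le\frac{\|H\|_F^2}{m}.
\]
So (C3) gives
\[
\pm\ip{\Xi}{(\bar PX)\circ(G\bar Q)}=\pm\sum_{k,l}x_{kl}^\top\Xi\,y_{kl}
\ge-\frac{\eta m}{2}\sum_{k,l}\bigl(\|x_{kl}\|^2+\|y_{kl}\|^2\bigr)\ge-\eta\|H\|_F^2 .
\]
Adding these six bounds to \eqref{eq:sos2} yields $\ip{S}{H\circ H}\ge\eta p\theta\|H\|_F^2$. Exchanging the two copies gives the same bound for $S'$.

Finally, (C2) implies $(1+S_{ij})(1+S'_{ij})H_{ij}=0$ on $\Phi$. Hence at every position
\[
(S_{ij}+S'_{ij})H_{ij}^2=-\tfrac12(S_{ij}+S'_{ij})^2H_{ij}^2\le0 .
\]
It follows that $2\eta p\theta\|H\|_F^2\le\ip{S+S'}{H\circ H}\le0$.
\end{proof}

Suppose that the system has a real solution with $B=B^*$. Evaluation at that solution is a feasible functional, so the program is feasible. Substitute the solution for the unprimed copy in Lemma~\ref{lem:sos}, and apply any feasible $\pE$ to the primed copy. This gives
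\[
\|\pE B'-B^*\|_F^2\le\pE\|B'-B^*\|_F^2\le0 .
\]
The output of the program is therefore $B^*$.

\subsection{Feasibility}

It remains to find such a solution with probability $1-o(1)$. Take $B=B^*$, and give $P,Q,S$ their values from Section~\ref{sec:pcp}. Then (C1) and (C2) hold. We treat columns below, since rows are symmetric.

Let $s$ be a column of $S$, and let $u_i=U^\top e_i$. By \eqref{eq:mgf},
\[
\log\E\exp(-ts_i\,mu_iu_i^\top)\preceq-\chi_i\,mu_iu_i^\top .
\]
For a unit vector $x$, the weights $\omega_i=m\ip{u_i}{x}^2$ lie in $[0,1]$ and sum to $m$. So \eqref{eq:chern} gives $\sum_i\chi_i\,mu_iu_i^\top\succeq\Lambda\psi(t)I$. By Lemma~\ref{lem:tools}(v), the inequality
\begin{equation}\label{eq:pos}
P\diag(s)P\succeq3\delta p\,P
\end{equation}
fails with probability at most $re^{-\Lambda(\psi(t)-3t\delta)}=o(1/n)$. We may thus assume that it holds for every line.

Call column $j$ \emph{typical} if $\|P\diag(Ye_j)P\|\le\eta p\theta$. By the matrix Bernstein inequality, a given line is atypical with probability at most $2re^{-c\Lambda}$. By Markov's inequality, there is a constant $\alpha>0$ such that, with probability $1-o(1)$, at most $n^{1-\alpha}$ lines are atypical.

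Let $W$ be $W^0$ with all atypical lines set to zero. By \eqref{eq:split}, $\Xi=Y/(p\theta)-(W^0-W)$. Lemma~\ref{lem:tools}(ii) shows that, with probability $1-o(1)$,
\[
\|\Xi\|\le\frac{C\sqrt\ell}{p}+\|W^0-W\|_F\le\frac{Cn}{\sqrt\ell}+Cn^{1-\alpha/2}.
\]
This is $o(m)$, because $\mu r$ is bounded. So (C3) holds.

For a typical column $j$, the matrix in (C4) is at least
\[
\Bigl(1-8\eta-\frac1m\sum_k(W^0-W)_{kj}-\frac2m\sum_kW_{kj}\Bigr)I\succeq(1-8\eta-2\Delta)I\succeq0 .
\]
For an atypical column we have $We_j=0$, and the matrix in (C4) equals
\[
\frac{1}{p\theta}P\diag(s)P-7\eta P+(1-7\eta)(I-P).
\]
This is positive semidefinite by \eqref{eq:pos}. The proof of Theorem~\ref{thm:sharp}(a) is complete.

\section{Proof of the Negative Results}

The converses need matrices that are hard to tell apart and satisfy all three incoherence conditions. The following lemma is proved in the Appendix. Its second part adapts the block example of \cite{CT}.

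\begin{lemma}\label{lem:hard}
Let $n_1=n_2=n$ and $m\ge8/\epsilon$, and let $(\mu,r)$ be $\epsilon$-admissible. The $\mu$-incoherent matrices of rank $r$ include:
\begin{enumerate}
\item[(i)] two distinct matrices $B_0,B_1$ that differ in at most $(1+\epsilon/2)m/2$ entries of each line;
\item[(ii)] all the matrices $B_0+\nu\,z\one_{[k]}^\top$, where $z\in\{0,1\}^n$ is supported on $[k]$, for some $\nu\ne0$ and some integer $k\in[m,(1+\epsilon/2)m]$.
\end{enumerate}
\end{lemma}

In both converses we draw the instance at random, independently of $\Phir$ and $\Omr$. Suppose that an estimator fails with overall probability $f$, and that the line budgets are violated with probability $f'$. Then it fails with probability at least $f-f'$ on some legitimate instance.

\subsection{The Global Obstruction}

We prove Theorem~\ref{thm:all}(b). We use \eqref{eq:rate} only through its consequence $m\ge C_0\log\bar n/(\epsilon\theta)^2$. The argument therefore works for every $p$. With $\epsilon$ small, it also gives the case $\Delta>1/2$ of Theorem~\ref{thm:sharp}(b).

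Let $\mathcal D$ be the set of positions where $B_0$ and $B_1$ differ, and let $h=(1+\epsilon/2)m/2$. Put
\[
\beta_1=(\beta-\epsilon\theta/12)_+,\qquad\sigma_1=(\sigma-\epsilon\theta/12)_+,\qquad
\Delta_1=\sigma_1+(1+1/\theta)\beta_1 .
\]
Then $\Delta_1\ge\Delta-\epsilon/4\ge h/m$. Let $\beta'=\beta_1/\Delta_1$ and $\sigma'=\sigma_1/\Delta_1$, so that $\sigma'+(1+1/\theta)\beta'=1$.

Independently for each position of $\mathcal D$, put it in $\Omd$ with probability $\beta'$, in $\Phid^c$ with probability $\sigma'$, and in neither set otherwise. The expected numbers per line are at most $\beta_1m$ and $\sigma_1m$. By Hoeffding's inequality, some budget is violated with probability at most $4n\exp(-\epsilon^2\theta^2m/72)\le\bar n^{-10}$.

Let $B^*=B_z$, where $z$ is a uniform bit. A corrupted position in $\mathcal D$ shows the entry of $B_{1-z}$. Elsewhere an error adds $1$ to the entry. A position in $\mathcal D$ then shows the true value with probability $p(1-\tau)(1-\beta'-\sigma')$. It shows the other value with probability $p[\beta'+\tau(1-\beta'-\sigma')]$. The difference between these probabilities is
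\[
p\theta\bigl[1-\sigma'-(1+1/\theta)\beta'\bigr]=0 .
\]
The data are thus independent of $z$, and every estimator fails with probability at least $1/2$.

\subsection{The Local Obstruction}

We prove the remaining case of Theorem~\ref{thm:sharp}(b), in which $\Delta\le1/2$ and $\lambda\rho<1$. Put $\beta'=\beta/(1+\epsilon)$ and $\sigma'=\sigma/(1+\epsilon)$, and define $a',b',\rho'$ from these values. After decreasing $\epsilon$, which preserves admissibility, we have $(1+\epsilon)\lambda\rho'<1$.

Draw $B^*$ uniformly from the family in Lemma~\ref{lem:hard}(ii). On $[k]\times[k]$, draw $\Omd$ and $\Phid^c$ as above, with probabilities $\beta'$ and $\sigma'$. By Hoeffding's inequality, the budgets hold with probability $1-o(1)$. A corrupted position in row $i$ of this block shows the value that corresponds to $1-z_i$. Elsewhere an error adds $1$.

Given the data, the bits $z_1,\dots,z_k$ are independent. Call row $i\le k$ \emph{tied} if it shows its two possible values equally often within the block. The bit of a tied row is uniform given the data. With $j=\lfloor kp\sqrt{a'b'}\rfloor$, a row is tied with probability at least
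\[
\frac{k!}{j!\,j!\,(k-2j)!}\,(p^2a'b')^j\bigl(1-p(a'+b')\bigr)^{k-2j}=n^{o(1)}e^{-kp\rho'}\ge n^{-1+c}.
\]
Here we used Stirling's formula, together with $kp=O(\log n)$ and $k=n^{1-o(1)}$, and the convention $0^0=1$. The rows are independent, so the number $T$ of tied rows tends to infinity in probability. Every estimator succeeds with probability at most $\E\,2^{-T}=o(1)$.

\subsection{Proof of Theorem~\ref{thm:fail}}

Let $B^*=J$, and split $[n]$ into sets $I_1$ and $I_2$ of sizes $n/3$ and $2n/3$. The matrix $H_1=\one_{I_1}\one^\top-\one\one_{I_2}^\top$ equals $1$ on $I_1\times I_1$, $-1$ on $I_2\times I_2$, and $0$ elsewhere. It satisfies $H_1^\perp=0$.

Choose $\Omd$ inside these two blocks, with exactly $2n/9$ positions per line. In $I_2\times I_2$, let it consist of three square blocks of side $2n/9$. Let $A^*$ be the restriction of $H_1$ to $\Omd$, and let $H_2$ be minus the indicator of one of the three blocks.

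For $H\in\{H_1,H_2\}$, the derivative of the objective at $B^*$ in the direction $H$ is
\[
\ip{J/n}{H}+\|H^\perp\|_*+\gamma\ip{S}{|H|}.
\]
For $H_1$ this equals $-n/3+\gamma n^2/9$, which is negative when $\gamma<3/n$. For $H_2$ it equals $(-4n+14n-4\gamma n^2)/81$, which is negative when $\gamma>5/(2n)$. So $B^*$ is not optimal for any $\gamma$.

\begin{thebibliography}{99}
\bibitem{CJSC} Y. Chen, A. Jalali, S. Sanghavi, and C. Caramanis, ``Low-rank matrix recovery from errors and erasures,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1104.0354.
\bibitem{CSPW} V. Chandrasekaran, S. Sanghavi, P. Parrilo, and A. Willsky, ``Rank-sparsity incoherence for matrix decomposition,'' \emph{SIAM J. Optim.}, vol. 21, 2011.
\bibitem{CLMW} E. Cand\`es, X. Li, Y. Ma, and J. Wright, ``Robust principal component analysis?'' \emph{J. ACM}, vol. 58, 2011.
\bibitem{CT} E. Cand\`es and T. Tao, ``The power of convex relaxation: Near-optimal matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
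\bibitem{DC} L. Ding and Y. Chen, ``Leave-one-out approach for matrix completion: Primal and dual analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{Har} E. Hariri, ``Optimal matrix completion,'' arXiv:2611.40571, 2026.
\bibitem{Yan} H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, and B. Zhou, ``Achieving order-optimal matrix completion via nuclear norm minimization,'' arXiv:2612.05894, 2026.
\bibitem{Chen} Y. Chen, ``Incoherence-optimal matrix completion,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Li} X. Li, ``Compressed sensing and matrix completion with constant proportion of corruptions,'' \emph{Constr. Approx.}, vol. 37, 2013.
\bibitem{HWX} B. Hajek, Y. Wu, and J. Xu, ``Achieving exact cluster recovery threshold via semidefinite programming: Extensions,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{SCPW} J. Saunderson, V. Chandrasekaran, P. Parrilo, and A. Willsky, ``Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 33, 2012.
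\bibitem{CGJ} Y. Cherapanamjeri, K. Gupta, and P. Jain, ``Nearly optimal robust matrix completion,'' in \emph{Proc. ICML}, 2017; arXiv:1606.07315.
\bibitem{HKZ} D. Hsu, S. Kakade, and T. Zhang, ``Robust matrix decomposition with sparse corruptions,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011; arXiv:1011.1518.
\bibitem{Tal} M. Talagrand, ``Embedding subspaces of $L_1$ into $\ell_1^N$,'' \emph{Proc. Amer. Math. Soc.}, vol. 108, 1990.
\bibitem{CP} M. Cohen and R. Peng, ``$\ell_p$ row sampling by Lewis weights,'' in \emph{Proc. STOC}, 2015.
\bibitem{Las} J. Lasserre, ``Global optimization with polynomials and the problem of moments,'' \emph{SIAM J. Optim.}, vol. 11, 2001.
\bibitem{HL} S. Hopkins and J. Li, ``Mixture models, robustness, and sum of squares proofs,'' in \emph{Proc. STOC}, 2018.
\bibitem{KSS} P. Kothari, J. Steinhardt, and D. Steurer, ``Robust moment estimation and improved clustering via sum of squares,'' in \emph{Proc. STOC}, 2018.
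\bibitem{BJ} S. Bhojanapalli and P. Jain, ``Universal matrix completion,'' in \emph{Proc. ICML}, 2014.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{BvH} A. Bandeira and R. van Handel, ``Sharp nonasymptotic bounds on the norm of random matrices with independent entries,'' \emph{Ann. Probab.}, vol. 44, 2016.
\bibitem{KR} T. Klein and E. Rio, ``Concentration around the mean for maxima of empirical processes,'' \emph{Ann. Probab.}, vol. 33, 2005.
\bibitem{Tropp} J. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol. 12, 2012.
\end{thebibliography}

\appendix

We first collect the published inequalities used above. Their constants are absolute.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Symmetrization and contraction \cite[Lemma 6.3, Theorem 4.12]{LT}.)} Let $y_i$ be bounded independent centered variables, and let $\varepsilon_i$ be random signs, independent of each other and of the $y_i$. For every bounded set $\mathcal K$ of vectors and every $q\ge1$,
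\[
\Bigl\|\sup_{h\in\mathcal K}\Bigl|\sum_iy_i|h_i|\Bigr|\Bigr\|_{L^q}\le4\,\Bigl\|\sup_{h\in\mathcal K}\Bigl|\sum_i\varepsilon_iy_ih_i\Bigr|\Bigr\|_{L^q}.
\]
Here the contraction principle is applied conditionally on $y$, to the maps $x\mapsto\sgn(y_i)|x|$ at the points $y_ih_i$.

\item[(ii)] \emph{(\cite[Corollary 3.12, Remark 3.13]{BvH}, applied to the symmetric dilation.)} Let $X\in\R^{n_1\times n_2}$ have independent centered entries that are bounded by $2$ and have variance at most $p$. Then for all $u\ge0$,
\[
\Prob\bigl(\|X\|>C\sqrt{p\bar n}+u\bigr)\le\bar ne^{-cu^2}.
\]

\item[(iii)] \emph{(Sudakov minoration \cite[Theorem 3.18]{LT}.)} Let $g$ be a standard Gaussian vector. Every bounded set $\mathcal K\subset\R^n$ contains a Euclidean $u$-net of size at most $\exp\bigl(Cu^{-2}(\E\sup_{h\in\mathcal K}\ip{g}{h})^2\bigr)$.

\item[(iv)] \emph{(\cite[Theorem 1.1]{KR}.)} Let $Z=\sup_f\sum_if_i(y_i)$, where the $y_i$ are independent, $f$ ranges over a countable family, and each $f_i(y_i)$ is centered and lies in $[-1,1]$. Put $v=2\E Z+\sup_f\sum_i\E f_i(y_i)^2$. Then for $x>0$,
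\[
\Prob(Z\ge\E Z+x)\le\exp\Bigl(-\frac x4\log\bigl(1+2\log(1+x/v)\bigr)\Bigr).
\]
By continuity, this also applies to the family of pairs in Lemma~\ref{lem:line}.

\item[(v)] \emph{(\cite[Theorems 3.6 and 1.4]{Tropp}.)} Let $X_i$ be independent bounded symmetric $r\times r$ matrices. For every real $x$,
\[
\Prob\Bigl(\lambda_{\max}\Bigl(\sum_iX_i\Bigr)\ge x\Bigr)\le e^{-x}\tr\exp\Bigl(\sum_i\log\E e^{X_i}\Bigr).
\]
If also $\E X_i=0$, $\|X_i\|\le L$ and $\|\sum_i\E X_i^2\|\le v$, then for $x>0$,
\[
\Prob\Bigl(\Bigl\|\sum_iX_i\Bigr\|\ge x\Bigr)\le2r\exp\Bigl(-\frac{x^2}{2v+2Lx/3}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
If $\mu=r=1$, take $B_0=J$ and $B_1=xx^\top$, where $x$ is a sign vector with $\lfloor n/2\rfloor$ negative entries. For (ii), take $k=n$ and $\nu=-2$.

Now let $r\ge2$. Choose an $r\times r$ orthogonal matrix $O_0$ whose first row and first column have all entries equal to $r^{-1/2}$, and whose entries are at most $\phi/\sqrt r$ in absolute value. The Hartley matrix, with entries $r^{-1/2}(\cos+\sin)(2\pi ij/r)$ for $0\le i,j<r$, allows $\phi=\sqrt2$. If $r$ is a power of two, the normalized Sylvester matrix allows $\phi=1$. By admissibility we can arrange that $\mu\ge\phi^2(1+\epsilon/2)$.

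\smallskip\noindent\textbf{A family of orthogonal matrices.} Let $f=(r-1)^{-1/2}\one\in\R^{r-1}$. For $x\in[0,1]$, define
\[
O(x)=\begin{bmatrix}\sqrt x&\sqrt{1-x}\,f^\top\\\sqrt{1-x}\,f&O'-\sqrt x\,ff^\top\end{bmatrix},
\]
where $O'$ is determined by $O(1/r)=O_0$. The orthogonality of $O_0$ gives $O'f=O'^\top f=0$, and shows that $O'$ is an isometry of $f^\perp$. Thus $O(x)$ is the direct sum of a planar reflection and this isometry, so it is orthogonal for every $x$.

\smallskip\noindent\textbf{The matrix $B_0$.} Let $k$ be the least even integer that is at least $(1+\epsilon/4)m$. Then $k\le(1+\epsilon/2)m\le n/r$. Put
\[
k'=\Bigl\lfloor\frac{n-k}{r-1}\Bigr\rfloor\ge k,\qquad n'=k+(r-1)k',\qquad x=\frac{k}{n'}\le\frac1r .
\]
Since $r\le n/m\le\epsilon n/8$, we have $n'>n-r\ge(1-\epsilon/8)n$.

Let the columns of $L\in\R^{n\times r}$ be the normalized indicators of $r$ disjoint sets. The first set is $[k]$, and the others have size $k'$. The vectors $e_1$ and $O(x)^\top e_1$ are linearly independent, so there is a positive definite matrix $\Sigma_0$ with $e_1^\top\Sigma_0^{-1}O(x)^\top e_1=0$. Put
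\[
M=O(x)\Sigma_0,\qquad B_0=LML^\top .
\]
Then $(M^{-1})_{11}=0$.

For $B_0$ we have $UU^\top=VV^\top=LL^\top$, whose diagonal entries are at most $1/k<1/m$. Also $UV^\top=LO(x)L^\top$. The nonzero entries of this matrix in its first $k$ rows or first $k$ columns equal $(kn')^{-1/2}<(mn)^{-1/2}=\kappa$. Since $1-\sqrt{rx}\le\phi(1-rx)$, its other entries are bounded in absolute value by
\[
\frac1{k'}\Bigl(\frac{\phi}{\sqrt r}+\frac{1-\sqrt{rx}}{(r-1)\sqrt r}\Bigr)
\le\frac{\phi\sqrt r\,(1-x)}{k'(r-1)}=\frac{\phi\sqrt r}{n'}<\kappa .
\]
The last step uses $(1-\epsilon/8)^{-2}\le1+\epsilon/2$.

So $B_0$ satisfies all three incoherence conditions strictly. The matrices $UU^\top$, $VV^\top$ and $UV^\top$ vary continuously over the matrices of rank exactly $r$. Hence every matrix of rank at most $r$ that is close enough to $B_0$ has rank $r$ and is $\mu$-incoherent.

\smallskip\noindent\textbf{The perturbations.} The rows of $B_0+\nu z\one_{[k]}^\top$ lie in the range of $L$. This proves (ii) for small $\nu\ne0$.

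For (i), let $u=Le_1$, and obtain $v$ from $u$ by changing the sign on half of $[k]$. Since $(M^{-1})_{11}=0$,
\[
B_1:=B_0+\nu(vu^\top+uv^\top)=\bigl(L+\nu\,ve_1^\top M^{-1}\bigr)\,M\,\bigl(L^\top+\nu\,M^{-1}e_1v^\top\bigr)
\]
has rank at most $r$. It differs from $B_0$ exactly on two diagonal blocks of side $k/2$. Taking $\nu\ne0$ small proves (i).
\end{proof}

\end{document}
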